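\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\BB}{\mathbb B}
\newcommand{\HH}{\mathbb H}
\newcommand{\1}{\mathbf 1}
\newcommand{\x}{\mathcal X}
\newcommand{\y}{\mathcal Y}
\newcommand{\LL}{\mathcal L}
\newcommand{\Err}{\mathcal E}
\newcommand{\A}{\mathsf A}
\newcommand{\eps}{\varepsilon}

\title{The DTM-signature for an exact and rate-optimal comparison\\ of metric-measure spaces from whole samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Br\'echeteau used the distance to a measure (DTM) with mass parameter $m$ to test whether two $N$-samples come from isomorphic metric-measure spaces. Her test evaluates the DTM at $n\asymp N^{1/\rho}$ points, and was justified for compactly supported measures on $\R^d$ when $\rho>\max\{d,2\}/2$. We prove that it is valid as soon as $n\to\infty$ and $n=o(N)$, with no condition on the dimension, and that this range is sharp. For $n=N$, we find the limit law of the statistic whenever the signature has no singular continuous part, and we exhibit a compact space for which there is no limit law.

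We then build a test from the whole samples whose type I error is exactly $\alpha$, for every $N$ and every separable space. Over spaces of diameter at most $D$, it attains the minimax separation between signatures, which is of order $D\min\{1,\sqrt{\log(1/(\alpha\beta))/(mN)}\}$ for a type II error $\beta$.
\end{abstract}

\section{Introduction}

Two point clouds often have no common system of coordinates, so that only the distances inside each cloud can be compared. One may then view each cloud as a sample from a measure on a metric space, and ask whether the two underlying spaces are the same in the following sense.

\begin{df}[mm-spaces and isomorphism]
An \textbf{mm-space} $(\x,\delta,\mu)$ is a separable metric space with a Borel probability measure. Two mm-spaces are \textbf{isomorphic} if, after removing a null set from each, there is a measure-preserving isometric bijection between them.
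\end{df}

The Gromov--Wasserstein distances \cite{Memoli} compare such spaces, but are expensive to compute. Br\'echeteau \cite{B17,B19} proposed a cheaper invariant, built on the distance to a measure of Chazal, Cohen-Steiner and M\'erigot \cite{CCM}. Throughout, $m\in(0,1)$ and $M_x(r)=\mu(\delta(x,\cdot)\le r)$.

\begin{df}[DTM-signature]
The \textbf{distance to the measure} $\mu$ is the $1$-Lipschitz function
\begin{equation}\label{dtm}
d_{\mu,m}(x)=\frac1m\int_0^m\inf\{r>0: M_x(r)>l\}\,dl=\frac1m\int_0^\infty\big(m-M_x(r)\big)_+\,dr .
\end{equation}
The \textbf{DTM-signature} $d_{\mu,m}(\mu)$ is the image of $\mu$ under this function.
\end{df}

Signatures are compared with the Wasserstein distance $W_1$, which on the line is the $L^1$-distance between distribution functions. We observe independent samples $X_1,\dots,X_N$ from $(\x,\delta,\mu)$ and $Y_1,\dots,Y_N$ from $(\y,\gamma,\nu)$. We test the hypothesis $H_0$ that the spaces are isomorphic, and we measure the size of an alternative by
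\[\Delta=W_1\big(d_{\mu,m}(\mu),d_{\nu,m}(\nu)\big).\]

The test of \cite{B17} compares the values of the empirical DTM at only $n$ points of each sample, where $N=cn^\rho$. Under a continuity assumption on the limit law, its asymptotic level is established for compactly supported measures on $\R^d$ if $\rho>\max\{d,2\}/2$, and for $(a,b)$-standard measures with connected compact support if $\rho>1$ \cite[Propositions 17, 18, 20]{B17}. Spaces with a constant DTM, such as spheres, are excluded. The bound on the type II error is of the form $\exp(-C\Delta^2N^{1/\rho})$, in \cite{B17} and in the journal version \cite{B19}.

Other works avoid subsampling in related problems. Proksch et al.\ \cite{Proksch} prove a pointwise limit theorem for a kernel estimator of the density of the signature, under Euclidean smoothness assumptions. Br\'echeteau \cite{B25} obtains separation rates for one-sample tests of uniformity on homogeneous compact spaces, where the null law is known. Asymptotic tests exist for the distribution of distances \cite{Weitkamp,Steinkamp} and for the Gromov--Wasserstein distance between finite spaces \cite{Rioux}. Laws of distance matrices are used in \cite{Blumberg,BV,Xu}. We know of no earlier limit law for the $W_1$-distance between whole-sample DTM-signatures, and of no minimax result for this two-sample problem.

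This paper has three main results.
\begin{itemize}
\item The test of \cite{B17} has asymptotic level $\alpha$ on all spaces with a non-constant DTM and a moment of order larger than two, if and only if $n=o(N)$ (Theorem \ref{range}).
\item For $n=N$, the statistic has an explicit limit law if the signature has no singular continuous part (Theorem \ref{limit}). This hypothesis cannot be dropped (Theorem \ref{nolimit}).
\item A sign-flip test on blocks has type I error exactly $\alpha$ on every mm-space (Theorem \ref{exact}). Its type II error is exponentially small in $mN\Delta^2$, and it is minimax up to a universal constant (Theorems \ref{power} and \ref{minimax}). With a growing number of blocks, it is equivalent on regular spaces to the whole-sample test with known critical value (Theorem \ref{efficient}).
\end{itemize}

Section \ref{s2} bounds the error of the empirical signature. Section \ref{s3} treats the subsampling test, Section \ref{s4} the whole-sample statistic, and Section \ref{s5} the exact test. The longer proofs are in the Appendix.

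\section{The empirical signature to estimate the signature in any dimension}\label{s2}

Let $\hat\mu_N$ be the empirical measure of $X_1,\dots,X_N$. We write
\[h=d_{\mu,m},\qquad \sigma=h_\#\mu,\qquad \hat h_N=d_{\hat\mu_N,m},\qquad \hat\sigma_N=(\hat h_N)_\#\hat\mu_N,\]
and we denote by $F$ and $\hat F_N$ the distribution functions of $\sigma$ and $\hat\sigma_N$. The second empirical signature is $\hat\tau_N=d_{\hat\nu_N,m}(\hat\nu_N)$. For a fixed $x_0\in\x$, set
\[\Lambda(\mu)=\int_0^\infty\sqrt{\mu(\delta(x_0,\cdot)>t)}\,dt .\]
This is finite if $\delta(x_0,\cdot)$ has a moment of order larger than two.

The conditions of \cite{B17} come from bounding $\hat h_N-h$ uniformly. It is enough to bound it on average over the sample, since
\[W_1(\hat\sigma_N,\sigma)\le\Err_N:=\frac1N\sum_{i=1}^N|\hat h_N(X_i)-h(X_i)|+W_1(h_\#\hat\mu_N,\sigma).\]

\begin{prop}[Dimension-free bounds]\label{bounds}
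We have $\E\Err_N\le 6\Lambda(\mu)/(m\sqrt N)$. If $\x$ has diameter at most $D$, then
\[\E\exp\Big(\frac{mN\Err_N^2}{36D^2}\Big)\le2,\qquad\text{and hence}\qquad \E\Err_N\le\frac{6D}{\sqrt{mN}}.\]
\end{prop}
\begin{proof}
See Appendix \ref{aA}. Pointwise bounds for the empirical DTM go back to \cite{CMM}; here they are combined with a leave-one-out argument.
\end{proof}

\section{The range of validity of the subsampling test}\label{s3}

For $n\le N$, let $\hat\mu_n$ and $\hat\nu_n$ be the empirical measures of the first $n$ points. The statistic of \cite{B17} is
\[T_{N,n}=\sqrt n\,W_1\big(d_{\hat\mu_N,m}(\hat\mu_n),d_{\hat\nu_N,m}(\hat\nu_n)\big).\]
Let $\LL_{N,n}$ be its law under $H_0$. For a law $\lambda$ on $\R$, let $\LL_n(\lambda)$ be the law of $\sqrt n$ times the $W_1$-distance between the empirical measures of two independent $n$-samples from $\lambda$. The test $\phi_{N,n}$ rejects when $T_{N,n}$ is at least the upper $\alpha$-quantile of $\frac12\LL_n(\hat\sigma_N)+\frac12\LL_n(\hat\tau_N)$, where $\alpha\in(0,1)$.

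\begin{thm}[The sharp range]\label{range}
Assume $H_0$, and let $n=n(N)\to\infty$.
\begin{enumerate}
\item[(i)] If $D\in(0,\infty]$ bounds the diameter of $\x$, then
\[\E W_1\big(\LL_{N,n},\LL_n(\hat\sigma_N)\big)\le24\min\Big\{\frac{\Lambda(\mu)}m,\frac D{\sqrt m}\Big\}\sqrt{\frac nN}.\]
If $D<\infty$ and $n\log N=o(N)$, this distance tends to zero almost surely.
\item[(ii)] If $n=o(N)$, $\Lambda(\mu)<\infty$ and $\sigma$ is not a point mass, then $\p(\phi_{N,n}=1)\to\alpha$.
\item[(iii)] If $n/N\not\to0$, there is a two-point space, whose signature is not a point mass, for which $\limsup\p(\phi_{N,n}=1)>\alpha$.
\end{enumerate}
\end{thm}
\begin{proof}
See Appendix \ref{aB}.
\end{proof}

In particular, every $\rho>1$ is admissible in every dimension, and no logarithmic factor appears in the rate.

The moment condition is the natural one. If $\mu(\delta(x_0,\cdot)>R)\le m/2$, then \eqref{dtm} gives $(\delta(x_0,\cdot)-R)/2\le h\le h(x_0)+\delta(x_0,\cdot)$. So $\Lambda(\mu)<\infty$ is equivalent to $\int\sqrt{F(1-F)}<\infty$, which is necessary for the central limit theorem in $W_1$ even when $h$ is known \cite{dBGM}.

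\section{The statistic built from the whole samples}\label{s4}

We now study $T_N=T_{N,N}=\sqrt N\,W_1(\hat\sigma_N,\hat\tau_N)$. The fluctuations of $\hat h_N$ are no longer negligible.

\subsection{When the signature has no singular continuous part}

Assume $\Lambda(\mu)<\infty$. Let $(\BB,\HH)$ be the centred Gaussian element of $L^1(\R)\times L^1(\mu\otimes dr)$ such that $\BB(t)$ and $\HH(x,r)$ have the joint covariances of $\1\{h(X_1)\le t\}$ and $\1\{\delta(x,X_1)\le r\}$. Set $g=\Gamma(\HH)\in L^1(\mu)$, where
\[\Gamma(H)(x)=\frac1m\int_0^\infty\Big[(-H(x,r))_+\1_{M_x(r)=m}-H(x,r)\1_{M_x(r)<m}\Big]dr .\]
This is the limit of $\sqrt N(\hat h_N-h)$; a smooth Euclidean counterpart appears in \cite{Robust}. We call $m$ \textbf{regular} for $\mu$ if $\{(x,r):M_x(r)=m\}$ is null for $\mu\otimes dr$. These sets are disjoint as $m$ varies, so all but countably many $m$ are regular. For such $m$ the map $\Gamma$ is linear.

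For $u\in L^1(\mu)$, let $\A u$ be the density of the absolutely continuous part of the signed measure $h_\#(u\mu)$. For $b\in L^1(\R)$ and $u,u'\in L^1(\mu)$, define
\[\Phi(b,u,u')=\|b-\A(u-u')\|_1+\sum_a\int_\R\big|\mu(h=a,u\le s)-\mu(h=a,u'\le s)\big|\,ds,\]
where the sum runs over the atoms of $\sigma$.

\begin{thm}[The limit law]\label{limit}
Assume $H_0$ and $\Lambda(\mu)<\infty$. If $\sigma$ has no singular continuous part, then
\[T_N\leadsto\Phi(\BB-\BB',g,g'),\]
where $(\BB',g')$ is an independent copy of $(\BB,g)$.
\end{thm}
\begin{proof}
See Appendices \ref{aC1} and \ref{aC2}. The terms of $\Phi$ are related to the relative rearrangement of Mossino and Temam \cite{MT}.
\end{proof}

The theorem covers countable spaces. It covers spheres, where the limit is $W_1(g_\#\mu,g'_\#\mu)$. By the coarea formula, it also covers absolutely continuous measures on $\R^d$ such that $\nabla h\ne0$ $\mu$-almost everywhere outside countably many level sets of $h$. The method of Politis and Romano \cite{PR} then provides a critical value, if the DTM is recomputed on each subsample.

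\begin{cor}
In the setting of Theorem \ref{limit}, suppose that the limit law has no atom. Let $k\to\infty$ with $k=o(N)$, and let $\hat c$ be the upper $\alpha$-quantile of the values of $T_k$ on all pairs of disjoint $k$-subsamples of $X_1,\dots,X_N$. Then $\p(T_N>\hat c)\to\alpha$.
\end{cor}
\begin{proof}
The proportion of these values not exceeding $t$ is a $U$-statistic of order $2k$, with mean $\p(T_k\le t)$ and variance at most $2k/N$. It therefore converges in probability to the limiting distribution function. The convergence is uniform in $t$ because that function is continuous.
\end{proof}

\subsection{A compact space without a limit law}

\begin{thm}\label{nolimit}
For $m=2/3$, there is a compact mm-space such that, when both samples are drawn from it, $T_N$ converges in law to two different limits along two subsequences.
\end{thm}
\begin{proof}
See Appendix \ref{aC3}. The signature is a Cantor measure which looks atomic at some scales and uniform at others. The response of such measures to small shifts is studied, in a deterministic setting, by Aussedat \cite{Aussedat}.
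\end{proof}

A test valid on all spaces therefore cannot rely on the existence of a limit law for $T_N$.

\section{An exact test to compare metric-measure spaces}\label{s5}

Points of $\x$ and $\y$ cannot be permuted between the samples, since the distances between them are undefined. Signatures of disjoint blocks can. Sign changes across independent groups are a classical device \cite{Hoeffding,CRS}, and permutation tests for independent mm-space summaries appear in \cite{Xu}. What has to be shown here is that very few blocks suffice, and that little is lost by using them.

\subsection{The algorithm}

Fix $1\le K\le N$ and let $n=\lfloor N/K\rfloor$.
\begin{enumerate}
\item Cut each sample into $K$ disjoint blocks of $n$ points.
\item Compute the empirical signature of each block, using that block only. Let $F_1,\dots,F_K$ and $F'_1,\dots,F'_K$ be the distribution functions obtained from the two samples.
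\item For $\xi\in\{-1,1\}^K$, set $S(\xi)=\sqrt{n/K}\,\big\|\sum_k\xi_k(F_k-F'_k)\big\|_1$. Let $S=S(1,\dots,1)$.
\item Draw $U$ uniformly in $[0,1]$, and set
\[\hat p=2^{-K}\big(\#\{\xi:S(\xi)>S\}+U\,\#\{\xi:S(\xi)=S\}\big).\]
Output $\phi^K_N=\1\{\hat p\le\alpha\}$.
\end{enumerate}
The procedure uses only the two distance matrices, and needs no bound on the diameter.

\subsection{Validity of the method}

\begin{thm}\label{exact}
For all $1\le K\le N$ and all pairs of isomorphic mm-spaces, $\p(\phi_N^K=1)=\alpha$.
\end{thm}
\begin{proof}
Under $H_0$, the distance matrices of the $2K$ blocks are i.i.d., and so are their signatures. The law of $(F_k-F'_k)_{k\le K}$ is thus invariant under sign changes. Conditionally on its orbit, $S$ is distributed as $S(\xi)$ for a uniform $\xi$. Hence $\hat p$ is uniform on $[0,1]$.
\end{proof}

Taking $U=1$ gives a non-randomised test of level at most $\alpha$, to which the results below also apply.

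\subsection{The power of the test}

\begin{thm}\label{power}
Let $8\log(2/\alpha)\le K\le N$ and $\Delta>0$. If both spaces have diameter at most $D$, then
\[\p(\phi_N^K=0)\le4^K\exp\Big(-\frac{mN\Delta^2}{48^2D^2}\Big).\]
For unbounded spaces, $\p(\phi_N^K=0)\le24(\Lambda(\mu)+\Lambda(\nu))/(m\Delta\sqrt n)$.
\end{thm}
\begin{proof}
Let $w_1,\dots,w_{2K}$ be the $W_1$-distances between the block signatures and the corresponding true signatures. Put $w=K^{-1}\sum_jw_j$ and $\bar\xi=K^{-1}\sum_k\xi_k$. The triangle inequality gives
\[S\ge\sqrt{nK}\,(\Delta-w),\qquad S(\xi)\le\sqrt{nK}\,(|\bar\xi|\Delta+w).\]
If $w<\Delta/4$, then $S(\xi)\ge S$ forces $|\bar\xi|>1/2$. In that case $\hat p\le2e^{-K/8}\le\alpha$ by Hoeffding's inequality. So $\p(\phi_N^K=0)\le\p(w\ge\Delta/4)$, and the second bound follows from Markov's inequality and Proposition \ref{bounds}.

In the bounded case, independence and Proposition \ref{bounds} give $\E\exp\big(mn\sum_jw_j^2/(36D^2)\big)\le4^K$. By Cauchy--Schwarz, $w\ge\Delta/4$ implies $\sum_jw_j^2\ge K\Delta^2/32$. We conclude by Markov's inequality, since $nK\ge N/2$.
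\end{proof}

Let $r^*$ be the infimum of the $r\ge0$ for which some test, possibly randomised, has the following property. Among pairs of spaces of diameter at most $D$, its type I error is at most $\alpha$ for all isomorphic pairs, and its type II error is at most $\beta$ whenever $\Delta>r$.

\begin{thm}[The minimax separation]\label{minimax}
Let $\alpha,\beta\in(0,1/4]$ and $L=\log(1/(\alpha\beta))$. For all $N\ge1$, $m\in(0,1)$ and $D>0$,
\[\frac D{24}\min\Big\{1,\sqrt{\frac L{mN}}\Big\}\le r^*\le D\min\Big\{1,204\sqrt{\frac L{mN}}\Big\}.\]
When the upper bound is less than $D$, it is achieved by $\phi_N^K$ with $K=\lceil8\log(2/\alpha)\rceil$.
\end{thm}
\begin{proof}
See Appendix \ref{aD1}.
\end{proof}

\subsection{The cost of cutting the samples}

On regular spaces, exactness has no asymptotic cost if the number of blocks grows.

\begin{thm}\label{efficient}
Assume $H_0$. Suppose that $\x$ is bounded, $\sigma$ is absolutely continuous and $m$ is regular for $\mu$. Then the limit law of $T_N$ has no atom; let $q_\alpha$ be its upper $\alpha$-quantile. If $K\to\infty$ and $K=o(N)$, then $S-T_N\to0$ in probability and
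\[\p\big(\phi^K_N\ne\1\{T_N>q_\alpha\}\big)\to0 .\]
Consequently, the two tests have the same asymptotic power against contiguous alternatives.
\end{thm}
\begin{proof}
See Appendix \ref{aD2}.
\end{proof}

\section{Concluding remarks and perspectives}

Neither subsampling nor geometric assumptions are needed to obtain a valid test from the DTM-signature. Some limitations remain. Optimality is measured by $\Delta$, which vanishes for some non-isomorphic pairs \cite[Example 11]{B17}. Theorem \ref{minimax} takes $K$ independent of $N$, whereas Theorem \ref{efficient} lets it grow; for a slowly growing $K$, Theorem \ref{power} loses a factor of order at most $\sqrt K$ in the separation. We have not characterised the singular continuous signatures for which $T_N$ converges. The numerical constants have not been optimised, and the choice of $m$ from data is not addressed.

\appendix
\part*{Appendix}

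All our statistics are functions of the two distance matrices. Under $H_0$ we may therefore assume that both samples are drawn from $\mu$, and we mark with a prime the objects built from the second one. We write $\G_N=\sqrt N(\hat\mu_N-\mu)$ and $\Lambda=\Lambda(\mu)$. We use three standard facts.

\begin{itemize}
\item[(F1)] A centred random element $Z$ of a separable space $L^1(\lambda)$, with $\lambda$ $\sigma$-finite, satisfies the central limit theorem if $\int\sqrt{\E Z(s)^2}\,d\lambda(s)<\infty$ \cite[Chapter 10]{LT}.
\item[(F2)] The support of a centred Gaussian element of a separable Banach space is a closed linear subspace. If the element is not zero, the distribution function of its norm vanishes at $0$ and is continuous and strictly increasing on $[0,\infty)$ \cite{Bogachev}.
\item[(F3)] If uniformly Lipschitz maps $\Psi_N$ between Banach spaces converge pointwise to $\Psi$, they converge uniformly on compact sets. Hence $\Psi_N(Z_N)-\Psi(Z_N)\to0$ in probability for every tight sequence $Z_N$.
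\end{itemize}

\section{Bounds for the empirical signature}\label{aA}

\paragraph{Proof of Proposition \ref{bounds}.}
Let $u$ be $1$-Lipschitz, with distribution function $F_u$ under $\mu$. Splitting the integral at $u(x_0)$ and using $|u-u(x_0)|\le\delta(x_0,\cdot)$, we get
\begin{equation}\label{J}
\int_\R\sqrt{F_u(1-F_u)}\le2\Lambda .
\end{equation}
Let $\hat M_x$ be the empirical version of $M_x$. By \eqref{dtm},
\[|\hat h_N(x)-h(x)|\le\int_0^\infty\zeta(x,r)\,dr,\qquad \zeta(x,r)=\frac1m\big|(m-\hat M_x(r))_+-(m-M_x(r))_+\big|\le1 .\]
Since $\zeta\le|\hat M_x-M_x|/m$, Minkowski's inequality and \eqref{J} with $u=\delta(x,\cdot)$ give
\begin{equation}\label{L2}
\sup_x\big(\E|\hat h_N(x)-h(x)|^2\big)^{1/2}\le\frac{2\Lambda}{m\sqrt N}.
\end{equation}
Now replace $X_1$ by an independent copy $\tilde X_1$, and call $\tilde h_N$ the resulting DTM. It has the law of $\hat h_N$ and is independent of $X_1$. By \eqref{dtm},
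\begin{equation}\label{loo}
\|\hat h_N-\tilde h_N\|_\infty\le\frac{\delta(X_1,\tilde X_1)}{mN}.
\end{equation}
As $\E\delta(X_1,\tilde X_1)\le2\Lambda$, we obtain $\E|\hat h_N(X_1)-h(X_1)|\le4\Lambda/(m\sqrt N)$. Moreover $\E W_1(h_\#\hat\mu_N,\sigma)\le2\Lambda/\sqrt N$ by \eqref{J} with $u=h$. This proves the first bound.

Suppose that the diameter is at most $D$. We use the Orlicz norm $\|Z\|_{\psi}=\inf\{s>0:\E e^{Z^2/s^2}\le2\}$. Integrating the tail shows that $\|Z\|_\psi\le\sqrt{3/c}$ whenever $\p(|Z|\ge t)\le2e^{-ct^2}$ for all $t>0$.

If $M_x(r)\le m$, Bernstein's inequality gives, for $t\le1$,
\[\p(\zeta(x,r)\ge t)\le2\exp\Big(-\frac{Nm^2t^2}{2m+2mt/3}\Big)\le2e^{-3mNt^2/8}.\]
If $M_x(r)>m$, then $\zeta(x,r)=(m-\hat M_x(r))_+/m$ is stochastically smaller than in the case $M_x(r)=m$, so the same bound holds. Finally $\zeta\le1$, and $\zeta(x,r)=0$ for $r\ge D$. Therefore
\begin{equation}\label{psi}
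\sup_x\|\hat h_N(x)-h(x)\|_\psi\le D\sqrt{8/(mN)} .
\end{equation}
Both $\hat h_N$ and $\tilde h_N$ take values in $[0,D]$, so \eqref{loo} yields $\|\hat h_N-\tilde h_N\|_\infty\le D/\sqrt{mN}$. Hoeffding's inequality, applied at each $t\in[0,D]$, gives $\|W_1(h_\#\hat\mu_N,\sigma)\|_\psi\le D\sqrt{3/(2N)}$. By the triangle inequality,
\[\|\Err_N\|_\psi\le\Big(\sqrt8+\frac1{\sqrt{\log2}}+\sqrt{\frac32}\Big)\frac D{\sqrt{mN}}\le\frac{6D}{\sqrt{mN}}.\]
The bound on the mean follows by Jensen's inequality.\hfill$\square$

\section{The subsampling test}\label{aB}

\paragraph{Proof of Theorem \ref{range}, parts (i) and (ii).}
As in \cite{B17}, we compare both laws with $\LL_n(\sigma)$. Replacing $\hat h_N$ and $\hat h'_N$ by $h$ in $T_{N,n}$ produces a variable of law $\LL_n(\sigma)$. It changes $T_{N,n}$ by at most
\[n^{-1/2}\sum_{i\le n}\big(|\hat h_N-h|(X_i)+|\hat h'_N-h|(X'_i)\big).\]
Thus $W_1(\LL_{N,n},\LL_n(\sigma))\le2\sqrt n\,\E\Err_N$. Drawing $2n$ independent pairs from an optimal coupling of $\hat\sigma_N$ and $\sigma$ shows that $W_1(\LL_n(\hat\sigma_N),\LL_n(\sigma))\le2\sqrt n\,\Err_N$. Part (i) follows from Proposition \ref{bounds} and the Borel--Cantelli lemma.

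By (F1) and \eqref{J}, $\LL_n(\sigma)$ converges weakly to the law of $\|\BB-\BB'\|_1$. If $n=o(N)$, the same holds for $\LL_{N,n}$ and, in probability, for $\LL_n(\hat\sigma_N)$ and $\LL_n(\hat\tau_N)$. If $\sigma$ is not a point mass, then $\BB-\BB'$ is not zero. By (F2), the critical value converges in probability to the upper $\alpha$-quantile of an atomless limit law. This proves (ii).\hfill$\square$

\paragraph{Proof of Theorem \ref{range}, part (iii).}
Pass to a subsequence with $n/N\to\lambda\in(0,1]$. Take two points at distance $1$, with masses $p$ and $1-p$, where $0<p<\min\{m,1-m\}$. Let $\hat p_k$ be the frequency of the first point among $k$ observations. With probability tending to one, $\hat h_N$ equals $1-\hat p_N/m$ at the first point and $0$ at the second. Hence
\[T_{N,n}=\Big(1-\frac pm\Big)\sqrt n\,|\hat p_n-\hat p'_n|+\frac pm\sqrt n\,|\hat p_N-\hat p'_N|+o_\p(1)\leadsto\Big(1-\frac pm\Big)|Z_1|+\frac pm\sqrt\lambda\,|Z_2|,\]
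where $(Z_1,Z_2)$ is centred Gaussian with variances $2p(1-p)$ and correlation $\sqrt\lambda$.

The bootstrap laws converge in probability to the law of $(1-p/m)|Z_1|$. So the critical value tends to the upper $\alpha$-quantile $q>0$ of this law. The support of $(Z_1,Z_2)$ contains the diagonal. Therefore, with positive probability, the first term of the limit is below $q$ while the sum is above $q$. The rejection probability thus has a lower limit larger than $\alpha$ along the subsequence.\hfill$\square$

\section{The whole-sample statistic}

\subsection{An expansion valid on every space}\label{aC1}

Put $\eps=N^{-1/2}$ and $g_N=\sqrt N(\hat h_N-h)$. Let
\[\BB_N(t)=\G_N\1\{h\le t\},\qquad \HH_N(x,r)=\G_N\1\{\delta(x,\cdot)\le r\}.\]
For $u\in L^1(\mu)$, define
\[V_\eps u(t)=\eps^{-1}\big(\mu(h+\eps u\le t)-\mu(h\le t)\big).\]
Since $\int|\1_{a\le t}-\1_{a'\le t}|\,dt=|a-a'|$, the map $V_\eps:L^1(\mu)\to L^1(\R)$ is $1$-Lipschitz.

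\begin{lem}\label{expansion}
If $\Lambda<\infty$, then $g_N=\Gamma(\HH_N)+o_\p(1)$ in $L^1(\mu)$, $(\BB_N,g_N)\leadsto(\BB,g)$, and
\[\sqrt N(\hat F_N-F)=\BB_N+V_\eps g_N+o_\p(1)\qquad\text{in }L^1(\R).\]
\end{lem}
\begin{proof}
By \eqref{J} and (F1), applied on the disjoint union of $\R$ and $\x\times\R_+$, we have $(\BB_N,\HH_N)\leadsto(\BB,\HH)$. By \eqref{dtm}, $g_N=\Gamma_\eps(\HH_N)$, where
\[\Gamma_\eps(H)(x)=\frac1{m\eps}\int_0^\infty\big[(m-M_x(r)-\eps H(x,r))_+-(m-M_x(r))_+\big]dr .\]
These maps from $L^1(\mu\otimes dr)$ to $L^1(\mu)$ are $1/m$-Lipschitz. They converge pointwise to $\Gamma$ by dominated convergence. The first two claims follow from (F3).

The remainder in the last claim is exactly $Q_N(g_N)$, where
\[Q_N(u)(t)=\int\big(\1\{h+\eps u\le t\}-\1\{h\le t\}\big)\,d\G_N .\]
Let $\Pi$ be the conditional expectation under $\mu$ given a finite Borel partition $(C_j)$, set to zero on null cells. Then
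\begin{equation}\label{proj}
\|Q_N(g_N)-Q_N(\Pi g_N)\|_1\le\int|g_N-\Pi g_N|\,d(\hat\mu_N+\mu).
\end{equation}
Let $\tilde g_N=\sqrt N(\tilde h_N-h)$, which is independent of $X_1$. As $\Pi$ contracts the supremum norm, \eqref{loo} gives
\[\E\int|g_N-\Pi g_N|\,d\hat\mu_N\le\E|\tilde g_N-\Pi\tilde g_N|(X_1)+\frac{4\Lambda}{m\sqrt N}=\E\|g_N-\Pi g_N\|_{L^1(\mu)}+o(1).\]
By \eqref{L2}, the norms $\|g_N\|_{L^1(\mu)}$ are uniformly integrable. The mean of the right side of \eqref{proj} therefore has upper limit at most $2\E\|g-\Pi g\|_{L^1(\mu)}$. By separability, some increasing sequence of finite partitions generates the Borel sets. Along it, this quantity tends to zero by martingale convergence and dominated convergence.

It remains to prove that $Q_N(\Pi g_N)\to0$ for a fixed partition. Let $c_j=O_\p(1)$ be the value of $\Pi g_N$ on $C_j$, and let $B_j(t)=\G_N(\1_{C_j}\1\{h\le t\})$. Then
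\[Q_N(\Pi g_N)=\sum_j\big(B_j(\cdot-\eps c_j)-B_j\big),\qquad B_j(t)=\1_{t\ge0}\,\G_N\1_{C_j}-\1_{t\ge0}\,\G_N(\1_{C_j}\1\{h>t\}).\]
The first part of $B_j$ contributes a term of norm $\eps|c_j|\,|\G_N\1_{C_j}|=o_\p(1)$. The second part is tight in $L^1(\R)$ by (F1), because $\int_0^\infty\sqrt{\mu(h>t)}\,dt\le h(x_0)+\Lambda$. Small translations converge to the identity uniformly on compact subsets of $L^1(\R)$, so its contribution is also $o_\p(1)$.
\end{proof}

Set $\Phi_\eps(b,u,u')=\|b+V_\eps u-V_\eps u'\|_1$. These maps are $1$-Lipschitz in each variable. Under $H_0$, Lemma \ref{expansion} gives
\begin{equation}\label{TN}
T_N=\Phi_\eps(\BB_N-\BB'_N,g_N,g'_N)+o_\p(1).
\end{equation}
By (F3), any pointwise limit of $\Phi_\eps$ along a subsequence yields a limit law for $T_N$ along that subsequence. For $\chi\in L^1(\R)$, we write $\chi^\eps=\eps^{-1}\chi(\cdot/\eps)$.

\subsection{Signatures without a singular continuous part}\label{aC2}

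Theorem \ref{limit} follows from \eqref{TN} and the next lemma.

\begin{lem}\label{derivative}
If $\sigma$ has no singular continuous part, then $\Phi_\eps\to\Phi$ pointwise as $\eps\to0$. If $\sigma$ is absolutely continuous, then $V_\eps u\to-\A u$ in $L^1(\R)$ for every $u\in L^1(\mu)$.
\end{lem}
\begin{proof}
All the maps involved are uniformly Lipschitz. We may thus take $u=\sum_jc_j\1_{C_j}$ and $u'=\sum_jc'_j\1_{C_j}$ for a finite partition $(C_j)$. With $\sigma_j=h_\#(\mu|_{C_j})$ and $\chi_j=\1_{[c_j,\infty)}-\1_{[c'_j,\infty)}$, we have
\begin{equation}\label{conv}
V_\eps u-V_\eps u'=\sum_j\sigma_j*\chi_j^\eps .
\end{equation}
Each $\sigma_j\le\sigma$ consists of a density $f_j$ and of masses $p_{j,a}$ at the atoms $a$ of $\sigma$. In $L^1(\R)$,
\[\sum_jf_j*\chi_j^\eps\to\sum_j(c'_j-c_j)f_j=-\A(u-u').\]
Taking $u'=0$ proves the second claim.

The atoms contribute $\sum_a\theta_a^\eps(\cdot-a)$, where
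\[\theta_a=\sum_jp_{j,a}\chi_j=\mu(h=a,u\le\cdot)-\mu(h=a,u'\le\cdot).\]
Since $\sum_a\|\theta_a\|_1<\infty$, we may keep finitely many atoms, with an error that is small uniformly in $\eps$. The functions kept have norms $\|\theta_a\|_1$, and for small $\eps$ their supports are disjoint and of length $O(\eps)$. The integral of $|b-\A(u-u')|$ over these supports tends to zero. The norms therefore add in the limit.
\end{proof}

When $m$ is regular, set $r_x=\inf\{r\ge0:M_x(r)\ge m\}$. Integrating in $r$ gives
\begin{equation}\label{linear}
\Gamma(\HH_N)(x)=-\frac1m\,\G_N\big[(r_x-\delta(x,\cdot))_+\big].
\end{equation}

\subsection{The counterexample}\label{aC3}

\paragraph{Proof of Theorem \ref{nolimit}.}
\emph{The space.} Let $I$ be the set of integers in $\bigcup_{j\ge1}[4^j,2\cdot4^j)$. Equip $\Omega=\{0,1\}^I$ with the uniform product measure $\kappa$, and set
\[s(\omega)=\sum_{k\in I}\omega_k2^{-k},\qquad\varrho(\omega,\omega')=\sum_{k\in I}|\omega_k-\omega'_k|2^{-k}<1 .\]
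Let $\x=\Omega\times\{+,-\}$, with $\mu$ the product of $\kappa$ and the uniform measure on the signs. The distance between $(\omega,i)$ and $(\omega',i')$ is $\varrho(\omega,\omega')$ if $i=i'$, and $1+s(\omega)+s(\omega')$ otherwise. As $s$ is $1$-Lipschitz for $\varrho$, this is a metric, and $\x$ is compact.

The map $s$ is continuous and injective, and its image is Lebesgue-null. The law of $\varrho(\omega,\cdot)$ does not depend on $\omega$. For $m=2/3$, the DTM at $(\omega,i)$ averages over the whole copy $i$ and over a mass $1/6$ of the other copy. Hence
\[h(\omega,\pm)=c+s(\omega)/4\]
for a constant $c$. The distribution function of $s$ takes dyadic values at dyadic points, so it cannot equal $1/3$ on an interval. Thus $m$ is regular, and $g$ is Gaussian.

\emph{Two limits.} For $u\in L^1(\mu)$, let $\bar u=(u(\cdot,+)+u(\cdot,-))/2$ and $\check u=(u(\cdot,+)-u(\cdot,-))/2$. Define
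\begin{align*}
\Phi^-(b,u,u')&=\|b\|_1+\int|\bar u-\bar u'|\,d\kappa,\\
\Phi^+(b,u,u')&=\|b\|_1+\int\max\big\{|\bar u-\bar u'|,\ \big||\check u|-|\check u'|\big|\big\}\,d\kappa .
\end{align*}
We claim that $\Phi_\eps\to\Phi^-$ along $N=2^{3\cdot4^j}$, and that $\Phi_\eps\to\Phi^+$ along $N=2^{6\cdot4^j}$.

By the Lipschitz property, we may assume that $u$ and $u'$ depend only on the sign and on finitely many digits. These digits partition $\Omega$ into cylinders $C$. Let $\sigma_C$ be the image under $h$ of $\mu$ restricted to $C\times\{+,-\}$. Let $\chi_C$ be the difference between the distribution functions of the two-point laws of $u$ and $u'$ over $C$. On $C$, the integrands in $\Phi^-$ and $\Phi^+$ are $|\int\chi_C|$ and $\|\chi_C\|_1$ respectively.

As in \eqref{conv}, $V_\eps u-V_\eps u'=\sum_C\sigma_C*\chi_C^\eps$. The measures $\sigma_C$ have disjoint, compact, Lebesgue-null supports, and each $\chi_C$ has compact support. Therefore
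\[\Phi_\eps(b,u,u')=\|b\|_1+\sum_C\|\sigma_C*\chi_C^\eps\|_1+o(1).\]

Let $\eps=2^{-3\cdot4^j}$. Separate the digits of rank below $2\cdot4^j$ from those of rank at least $4^{j+1}$. This writes $\sigma_C=\lambda_1*\lambda_2$, where $\lambda_1$ has total mass $\kappa(C)$ on points at least $2^{-2\cdot4^j-1}\gg\eps$ apart, and $\lambda_2$ is a probability measure on $[0,o(\eps)]$. Continuity of translations gives $\|\lambda_2*\chi_C^\eps-\chi_C^\eps\|_1\to0$. Hence $\|\sigma_C*\chi_C^\eps\|_1\to\kappa(C)\|\chi_C\|_1$.

Now let $\eps=2^{-3\cdot4^j/2}$. The digits of rank in $[4^j,2\cdot4^j)$ provide a convolution factor $\lambda$ of $\sigma_C$. It is uniform on a grid of mesh $\eta=2^{-2\cdot4^j-1}\ll\eps$ in $[0,\ell)$, where $\ell=2^{-4^j-1}\gg\eps$. Convolving $\lambda$ with the uniform law on $[0,\eta]$ gives the uniform law on $[0,\ell]$, and changes $\lambda*\chi_C^\eps$ by $o(1)$ in $L^1$. It follows that $\|\lambda*\chi_C^\eps\|_1\to|\int\chi_C|$. Since
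\[\kappa(C)\Big|\int\chi_C\Big|\le\|\sigma_C*\chi_C^\eps\|_1\le\kappa(C)\|\lambda*\chi_C^\eps\|_1,\]
the claim is proved.

\emph{The two laws differ.} By \eqref{TN}, the two limits of $T_N$ are $\Phi^\pm(\BB-\BB',g,g')$. As $\Phi^+\ge\Phi^-$, it suffices to show that the inequality is strict with positive probability.

The radius $r_{(\omega,\pm)}$ is at least $1$ and does not depend on the sign. So the function
\[y\mapsto\big(r_{(\omega,+)}-\delta((\omega,+),y)\big)_+-\big(r_{(\omega,-)}-\delta((\omega,-),y)\big)_+\]
is positive on the copy $+$ and negative on the copy $-$, for every $\omega$. By \eqref{linear}, $\int\check g\,d\kappa$ has positive variance. The support of $g$ is a linear subspace by (F2), and it is invariant under the exchange of the two copies. It thus contains some $u$ with $\bar u=0$ and $\check u\ne0$. The continuous function $\Phi^+-\Phi^-$ does not depend on $b$, and it is positive at the point $(u,0)$ of the support of $(g,g')$. This concludes the proof.\hfill$\square$

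\section{The exact test}

\subsection{The minimax separation}\label{aD1}

\paragraph{Proof of Theorem \ref{minimax}.}
Since $\Delta\le D$, we have $r^*\le D$. For $K=\lceil8\log(2/\alpha)\rceil$ and $\alpha\le1/4$, one has $K\log4+\log(1/\beta)\le18L$. If $204\sqrt{L/(mN)}<1$, then $K\le N$. Theorems \ref{exact} and \ref{power} then give the upper bound, as $48\sqrt{18}<204$.

For the lower bound, take a star with $\ell\ge8/m$ leaves. The leaves are at distance $D/2$ from the centre and at distance $D$ from each other. For $q\in[m/4,m/2]$, let $\mu_q$ give mass $q$ to the centre and $(1-q)/\ell$ to each leaf. By \eqref{dtm}, the DTM equals $D(\frac12-\frac q{2m})$ at the centre and $D(1-\frac q{2m}-\frac{1-q}{m\ell})$ at each leaf. The mean of the signature is therefore
\[e(q)=D\Big(1-\frac q2-\frac q{2m}-\frac{(1-q)^2}{m\ell}\Big),\qquad\text{and}\qquad e'(q)\le-\frac D{4m}.\]
Set $\theta=\min\{\frac12,\frac13\sqrt{L/(mN)}\}$, $p=m/2$ and $p'=(1-\theta)p$. The pair $(\mu_p,\mu_p)$ satisfies $H_0$. The pair $(\mu_p,\mu_{p'})$ satisfies $\Delta\ge|e(p)-e(p')|\ge D\theta/8$.

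The sum of the two Kullback--Leibler divergences between the laws of the data under these pairs is
\[N(p-p')\int_{p'}^p\frac{dq}{q(1-q)}\le2Nm\theta^2<\frac L4 .\]
Suppose that a test rejects with probabilities $a\le\alpha$ and $a'\ge1-\beta$ under the two pairs. By the data-processing inequality, the same sum is at least
\[(a'-a)\log\frac{a'(1-a)}{a(1-a')}\ge\frac12\log\frac9{16\alpha\beta}\ge\frac L4,\]
a contradiction. Hence $r^*\ge D\theta/8$, which gives the lower bound.\hfill$\square$

\subsection{Equivalence with the whole-sample test}\label{aD2}

\paragraph{Proof of Theorem \ref{efficient}.}
Let $D$ bound the diameter and let $f$ be the density of $\sigma$. We work in $L^1([0,D])$. We write $|Z|_p=(\E|Z|^p)^{1/p}$, and $C$ denotes constants depending only on $m$ and $D$. By Lemmas \ref{expansion} and \ref{derivative}, (F3) and \eqref{linear},
\begin{equation}\label{lin}
\sqrt n(\hat F_n-F)=\int\varphi_y\,d\G_n(y)+R_n,\qquad\|R_n\|_1=o_\p(1),
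\end{equation}
where
\[\varphi_y=\1\{h(y)\le\cdot\}+\frac1m\A\big[x\mapsto(r_x-\delta(x,y))_+\big].\]
Since $|\A u|\le\|u\|_\infty f$, we have $|\varphi_y|\le1+Df/m$, and $y\mapsto\varphi_y$ is continuous in $L^1$. By (F1), $T_N\leadsto\|Z\|_1$, where $Z$ is centred Gaussian with the covariance of $\varphi_{X_1}-\varphi_{X'_1}$.

\emph{The limit has no atom.} By (F2), it suffices to show that $Z$ is not zero. Otherwise $\varphi_y=\varphi_{y'}$ for all $y,y'$ in the support of $\mu$. Then $1\le f(t)\delta(y,y')/m$ for almost every $t$ between $h(y)$ and $h(y')$. Choose $y$ in the support such that $h(y)$ is a Lebesgue point of $f$. As $\sigma$ has no atom, there are $y'\to y$ in the support with $h(y')\ne h(y)$. The averages of $f$ between $h(y)$ and $h(y')$ then tend to infinity, a contradiction.

\emph{A stronger bound on the remainder.} Put $v_i(t)=(1+n(t-h(X_i))^2)^{-1}$. The indicators $\1\{\hat h_n(X_i)\le t\}$ and $\1\{h(X_i)\le t\}$ can differ only if $\sqrt n|t-h(X_i)|\le|g_n(X_i)|$. Hence
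\[\big|\sqrt n(\hat F_n-F)(t)-\BB_n(t)\big|\le\frac1{\sqrt n}\sum_{i=1}^nv_i(t)\big(1+g_n(X_i)^2\big).\]
Conditionally on any three sample points including $X_i$, the sixth moment of $g_n(X_i)$ is at most $C$. To see this, replace these points by independent copies, and use \eqref{loo} and \eqref{psi}. Expanding the cube and applying H\"older's inequality conditionally, we bound the $|\cdot|_3$-norm of the right side by
\[C\,\Big|n^{-1/2}\sum_iv_i(t)\Big|_3\le C\big(\sqrt n\,\E v_1(t)+1\big).\]
The last step holds because the $v_i(t)$ are i.i.d.\ in $[0,1]$. Now $\int\sqrt n\,\E v_1(t)\,dt\le\pi$. Hoeffding's inequality gives $|\BB_n(t)|_3\le C$ and $|\int\varphi_y(t)\,d\G_n(y)|_3\le C(1+f(t))$. Thus $\int_0^D|R_n(t)|_3\,dt\le C$.

In particular $\|R_n\|_1$ is uniformly integrable, so $\E\|R_n\|_1\to0$. By H\"older's inequality,
\[\eta_n:=\int_0^D|R_n(t)|_2\,dt\le\big(\E\|R_n\|_1\big)^{1/4}\Big(\int_0^D|R_n(t)|_3\,dt\Big)^{3/4}\to0 .\]

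\emph{The sign changes.} Apply \eqref{lin} to each block, with remainders $R_{n,k}$ and $R'_{n,k}$. The differences $R_{n,k}-R'_{n,k}$ are independent and centred. For every $\xi$, it follows that
\[\E\Big\|K^{-1/2}\sum_k\xi_k(R_{n,k}-R'_{n,k})\Big\|_1\le\sqrt2\,\eta_n .\]
If $k(i)$ is the block of index $i$, we get, with an error whose mean tends to zero uniformly in $\xi$,
\[S(\xi)=\Big\|(nK)^{-1/2}\sum_{i\le nK}\xi_{k(i)}\big(\varphi_{X_i}-\varphi_{X'_i}\big)\Big\|_1+o_\p(1).\]
Take $\xi=(1,\dots,1)$ and compare with \eqref{lin} at size $N$. Since $nK/N\to1$, this gives $S-T_N\to0$ in probability.

Let $\xi$ and $\xi'$ be independent uniform sign vectors. Split the normalised sum for $\xi$ as $\Sigma_1+\Sigma_2$, according to whether $\xi_{k(i)}=\xi'_{k(i)}$ or not. The sum for $\xi'$ is then $\Sigma_1-\Sigma_2$. Given the signs, the summands are i.i.d.\ and symmetric, and each group holds asymptotically half of them. So $(\Sigma_1,\Sigma_2)\leadsto(Z_1,Z_2)/\sqrt2$, with $Z_1,Z_2$ independent copies of $Z$. Therefore $(S(\xi),S(\xi'))$ converges in law to two independent copies of $\|Z\|_1$.

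We finish with Hoeffding's argument \cite{Hoeffding}. Let $J$ be the distribution function of $\|Z\|_1$. The variable $2^{-K}\#\{\xi:S(\xi)\le t\}$ has first two moments tending to $J(t)$ and $J(t)^2$. It thus converges to $J(t)$ in probability, uniformly in $t$ since $J$ is continuous. Hence $\hat p=1-J(T_N)+o_\p(1)$. As $J(T_N)$ is asymptotically uniform, the two tests agree with probability tending to one. This property carries over to contiguous alternatives by the definition of contiguity.\hfill$\square$

\end{document}
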